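\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{teor}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\OO}{\mathcal O}
\newcommand{\U}{\mathcal U}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Mon}{\operatorname{Mon}}
\begin{document}
\begin{center}
{\bfseries\Large Rationality and Hodge numbers for coherent systems\\ on elliptic curves}
\end{center}
\begin{center}
Claude\\
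Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize {\sc Abstract.}
We prove that the birational type of the moduli space of $\alpha$-stable coherent systems of type $(r,d,k)$ on an elliptic curve $X$ is determined by its dimension and by $m=\gcd(r,d,k)$, and we give an explicit model for each $m$. For $m\le 3$ the moduli space is birational to $X\times\PP^{k(d-k)}$ and the moduli spaces with fixed determinant are rational. The latter are always unirational, and they are retract rational when $m$ is prime. Their rationality for all $m$ would imply the retract rationality of the fields of invariants of pairs of matrices, an open problem which we do not settle. For coprime $(r,d,k)$ we also compute the Hodge numbers of the moduli space in every stability chamber.
\end{quote}

\section{Introduction}

A coherent system of type $(r,d,k)$ on a curve is a vector bundle of rank $r$ and degree $d$ together with a $k$-dimensional space of sections. On an elliptic curve $X$, Lange and Newstead \cite{LN1} found when the moduli space $G(\alpha;r,d,k)$ of $\alpha$-stable coherent systems is non-empty, and showed that it is then smooth and irreducible. Its birational type and its cohomology have been known only in special cases. They are the subject of Section 7 of Newstead's list of open questions \cite{Ne}.

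In this paper we prove for these spaces an analogue of the theorem of King and Schofield \cite{KS} on moduli of vector bundles, and we compute their Hodge numbers. We assume that $0<k<d$, since in the other cases a non-empty moduli space is a curve isomorphic to $X$. We write $G(\alpha;r,N,k)$ for the moduli space with fixed determinant $N$.

The method is to describe a general coherent system in two ways. As a space of sections of a semistable bundle, it leads to a birational model which involves the rank only through $\gcd(r,d)$. When $r>k$ it is also an extension of a semistable bundle by a trivial one, and this leads to the same kind of model with $\gcd(r-k,d)$ in place of $\gcd(r,d)$. Alternating the two descriptions, we may add any multiple of $k$ to the rank, and so arrange that $\gcd(r,d)$ divides $k$. The problem then becomes one about matrices.

Let $\Mon_m\subset GL_m$ be the group of monomial matrices. It acts on $X^m$ by permuting the factors, and by conjugation on the space $\mathfrak n_m$ of $m\times m$ matrices with zero diagonal. Consider the rational quotient
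$$Y_m=(X^m\times\mathfrak n_m)/\Mon_m,$$
which is mapped to $X$ by the sum of the $m$ points. Theorems \ref{bir}, \ref{rat}, \ref{uni} and \ref{matrix} give the following result.

\begin{teor}
Suppose that $0<k<d$ and $G(\alpha;r,d,k)\ne\emptyset$. Put $m=\gcd(r,d,k)$ and let $N$ be any line bundle of degree $d$.
\begin{enumerate}
\item $G(\alpha;r,d,k)$ is birational over $X$ to $Y_m\times\PP^{k(d-k)-m(m-1)}$.
\item If $m\le3$, then $G(\alpha;r,d,k)$ is birational to $X\times\PP^{k(d-k)}$ and $G(\alpha;r,N,k)$ is rational.
\item For every $m$, the variety $G(\alpha;r,N,k)$ is unirational and has trivial unramified Brauer group. If $m$ is prime, it is retract rational.
\item If $G(\alpha;r,N,k)$ is retract rational, then so is the variety $Q_m$ of irreducible pairs of $m\times m$ matrices up to simultaneous conjugation.
\end{enumerate}
\end{teor}

Hern\'andez Ruip\'erez and Tejero Prieto \cite{HT} showed by means of Fourier-Mukai transforms that, for fixed $d$ and $k$, the birational type depends only on $r$ modulo $d$. Their bound of $d$ birational types now becomes the number of divisors of $\gcd(d,k)$, and there is a single type if $\gcd(d,k)\le3$. Lange and Newstead \cite{LN2} obtained the birational type $X\times\PP^{k(d-k)}$ in three cases: $\gcd(r,d)=1$; $k<r$ and $\gcd(r-k,d)=1$; $k=1$ and $\gcd(r,d)=2$. In general they obtained a fibration over a symmetric product of $X$ with unirational general fibre. Our two descriptions extend theirs, and the new step is to iterate the comparison between them.

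Reductions to a greatest common divisor are due to King and Schofield \cite{KS} and Hoffmann \cite{Ho} in genus at least two, to Schofield \cite{Sc} for quivers, and to Florence \cite{Fl} for Grassmannians of subspaces of an algebra. For a single section on an elliptic curve, Polishchuk \cite{Po} combined Fourier-Mukai transforms with the passage to the quotient bundle to construct birational maps of projective spaces. Our study of $Y_m$ follows the lattice approach to $Q_m$ of Procesi, Formanek, Saltman, and Colliot-Th\'el\`ene and Sansuc (see \cite{CS2,LB,Sa}).

Our second result, Theorem \ref{hodge}, is a finite formula for the Hodge polynomial of $G(\alpha;r,d,k)$, valid for every coprime triple $(r,d,k)$ and every chamber. For these triples it provides the computation asked for in \cite[Question 7.2]{Ne}. The cases treated in \cite{LN2} are the first chamber when $\gcd(r,d)=1$, or $\gcd(r,d)=2$ and $k=1$, and all chambers when $k=1$ and $r\equiv2 \bmod d$. We use the Harder-Narasimhan method in the form given by Reineke \cite{Re} and Joyce \cite{Jo}; for $k=1$ see also Mozgovoy and Reineke \cite{MR}. The additional ingredient is the factorization in Proposition \ref{factor}, which isolates the only Harder-Narasimhan factor with non-zero $H^1$.

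We do not decide rationality for $m\ge4$. By part 4 of the Theorem, a positive answer for all $m$ would prove that every $Q_m$ is retract rational. The variety $Q_m$ is known to be rational for $m\le5$ and stably rational for $m$ dividing $420$ (see \cite{Be,LB}), but to our knowledge its retract rationality over $\C$ is open already for $m=8$ and $m=9$.

Section \ref{prelim} collects the facts on bundles and coherent systems that we need. The birational model is obtained in Section \ref{secbir} and its rationality is studied in Section \ref{secrat}. Section \ref{sechodge}, which is independent of the previous two, deals with Hodge numbers. The base field is $\C$.

\section{Bundles and coherent systems on elliptic curves}\label{prelim}

\subsection{Vector bundles}

Let $o$ be the origin of $X$. We identify $X$ with $\Pic^d(X)$ by $x\mapsto\OO_X(x+(d-1)o)$, so that tensor product corresponds to addition. The following is the classification of Atiyah \cite{At}, in the form given to it in \cite{Tu,Br}.

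\begin{prop}\label{atiyah}
Let $r>0$ and $h=\gcd(r,d)$. There is a vector bundle $\U$ on $X\times X$ such that $\U_x=\U_{|X\times\{x\}}$ is the unique stable bundle of rank $r/h$, degree $d/h$ and determinant $x$. The Fourier-Mukai transform with kernel $\U$ identifies the stack of torsion sheaves of length $h$ with the stack of semistable bundles of rank $r$ and degree $d$.
\end{prop}

In particular, for any dense open subset $U\subset X$, the bundles
\begin{equation}\label{split}
\U_{x_1}\oplus\dots\oplus\U_{x_h},\qquad x_1,\dots,x_h\in U\ \text{distinct},
\end{equation}
form a non-empty open substack of the stack of bundles of rank $r$ and degree $d$. The latter is smooth and irreducible. Hence every bundle of this rank and degree belongs to an irreducible family whose general member has the form (\ref{split}).

We call a bundle \emph{positive} if all its Harder-Narasimhan slopes are positive. Quotient bundles and extensions of positive bundles are positive. If $E$ is positive of degree $d$, then $H^1(E)=0$ and $\Hom(E,\OO_X)=0$, so that $H^0(E)$ and $\Ext^1(E,\OO_X)$ have dimension $d$.

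\subsection{Coherent systems}

Let $\alpha>0$. The $\alpha$-slope of a coherent system $(E,V)$ of type $\tau=(r,d,k)$ is $\mu_\alpha(\tau)=(d+\alpha k)/r$. Comparison with the slopes of subsystems defines $\alpha$-stability and $\alpha$-semistability. These are open conditions, stable systems have only scalar automorphisms, and every coherent system has a unique $\alpha$-Harder-Narasimhan filtration (see \cite{He,KN}).

\begin{thm}[\cite{LN1}]\label{ln}
Let $0<k<d$. Then $G(\alpha;r,d,k)$ is non-empty if and only if $(r-k)\alpha<d$, that is, if and only if $\mu_\alpha(r,d,k)>\alpha$. In this case it is smooth and irreducible of dimension $k(d-k)+1$.
\end{thm}

Finitely many critical values divide this range of $\alpha$ into chambers, in each of which the moduli space is constant. We denote by $G_0$ and $G_L$ the moduli spaces for the first and the last chamber. Their descriptions come from \cite[Remark 1.4]{RV} and \cite[Proposition 4.1]{BG} (see also \cite[Section 4]{HT}).

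\begin{prop}\label{ends}
\begin{enumerate}
\item $(E,V)$ belongs to $G_0(r,d,k)$ if and only if $E$ is semistable and $k'/r'<k/r$ for every subsystem of type $(r',d',k')$ with $0<r'<r$ and $d'/r'=d/r$.
\item If $k<r$ and $(E,V)\in G_L(r,d,k)$, then $V\otimes\OO_X\to E$ is injective and its cokernel is a semistable bundle.
\end{enumerate}
\end{prop}

The determinant is a morphism $G(\alpha;r,d,k)\to\Pic^d(X)=X$. It is equivariant for pull-back by translations, which is a transitive action on $\Pic^d(X)$. Its fibres $G(\alpha;r,N,k)$ are therefore smooth and isomorphic to each other.

\begin{lemma}\label{tri}
Let $(E,V)$ be $\alpha$-semistable with $\alpha$-slope $\mu$.
\begin{enumerate}
\item If $\mu>\alpha$, then $E$ is positive.
\item If $\mu<\alpha$, then $V=0$.
\item If $\mu=\alpha$ and $\alpha$ is irrational, then $V\otimes\OO_X\to E$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
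If $E$ is not positive, it has a non-zero semistable quotient $E''$ of degree at most $0$. Non-zero sections of $E''$ vanish nowhere, so $h^0(E'')\le\operatorname{rk}E''$. The induced quotient of $(E,V)$ then has $\alpha$-slope at most $\alpha$. This proves 1.

A non-zero section $s\in V$ with divisor of zeros $D$ generates a subsystem $(\OO_X(D),\C s)$ of $\alpha$-slope $\deg D+\alpha$. This proves 2. If $\mu=\alpha$ it gives $D=0$, so that $V\otimes\OO_X$ is a subbundle of $E$. For irrational $\alpha$ the equality $\mu=\alpha$ also forces $k=r$, and 3 follows.
\end{proof}

\section{Birational type of the moduli spaces}\label{secbir}

If a group $\Gamma$ acts on an irreducible variety $Z$, we denote by $Z/\Gamma$ any variety with function field $\C(Z)^\Gamma$. In characteristic zero, a dominant morphism from an invariant open subset of $Z$ whose non-empty fibres are orbits is such a rational quotient \cite[Lemma 2.1]{PV}. We write $\sim$ for birational equivalence over $X$. From now on $0<k<d$.

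\begin{defin}
For a divisor $h$ of $d$ we put
$$M(h,d,k)=\big(X^h\times\Gr(k,\C^h\otimes\C^{d/h})\big)/\Mon_h,$$
where $\Mon_h$ permutes the factors of $X^h$ and acts in the standard way on $\C^h$. The sum of the $h$ points makes it a variety over $X$.
\end{defin}

\subsection{Spaces of sections}

\begin{prop}\label{sections}
If $G(\alpha;r,d,k)\neq\emptyset$, then $G(\alpha;r,d,k)\sim M(\gcd(r,d),d,k)$.
\end{prop}

\begin{proof}
Let $h$ and $\U$ be as in Proposition \ref{atiyah}. The spaces $H^0(\U_x)$ form a vector bundle of rank $d/h$ on $X$, which we trivialize over a dense open subset $U$. This identifies the space of sections of the bundle (\ref{split}) with $\C^h\otimes\C^{d/h}$. We obtain a family of coherent systems parametrized by the open subset
$$Z\subset X^h\times\Gr(k,\C^h\otimes\C^{d/h})$$
on which the $x_i$ are distinct points of $U$. The determinant of a member is $\sum x_i$.

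The bundles $\U_x$ are simple and $\Hom(\U_x,\U_y)=0$ for $x\ne y$. Thus isomorphisms between bundles of the form (\ref{split}) are given by monomial matrices, and two points of $Z$ define isomorphic systems exactly when they lie in one $\Mon_h$-orbit. The $\alpha$-stable members form an invariant open subset $Z^s$, and the non-empty fibres of $Z^s\to G(\alpha;r,d,k)$ are orbits.

It remains to see that the image is dense. Let $(E,V)$ be $\alpha$-stable. By Theorem \ref{ln} and Lemma \ref{tri} we have $H^1(E)=0$. Place $E$ in an irreducible family whose general member has the form (\ref{split}). Near $E$ the spaces of sections form a vector bundle, so $V$ extends to the nearby members. The resulting systems are $\alpha$-stable near $(E,V)$, and the general one comes from $Z^s$.
\end{proof}

\subsection{Spaces of extensions}

\begin{prop}\label{extensions}
If $r>k$, then $G_L(r,d,k)\sim M(\gcd(r-k,d),d,k)$.
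\end{prop}

\begin{proof}
Apply Proposition \ref{atiyah} to rank $r-k$ and degree $d$, so that now $h=\gcd(r-k,d)$. The spaces $\Ext^1(\U_x,\OO_X)$ form a vector bundle of rank $d/h$, which we trivialize over a dense open subset $U$. For $F$ of the form (\ref{split}) this gives $\Ext^1(F,\OO_X)=\C^h\otimes\C^{d/h}$. A $k$-dimensional subspace $W$ of this space determines an extension
$$0\to W^*\otimes\OO_X\to E\to F\to0,$$
and so a coherent system $(E,W^*)$ of type $(r,d,k)$ and determinant $\sum x_i$. Since $\Hom(F,\OO_X)=0$, these extensions form a family over the variety $Z$ defined as in the previous proof.

An isomorphism of two such systems induces an isomorphism of the quotients $F$ under which the subspaces $W$ correspond. Conversely, any such isomorphism of the quotients lifts to the systems. It is given by a monomial matrix, and acts on extension classes by the inverse transpose, which is monomial with the same underlying permutation. Hence the isomorphism classes in the family are again the $\Mon_h$-orbits.

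By Proposition \ref{ends}, every point of $G_L(r,d,k)$ is an extension of a semistable bundle $F$ by $\OO_X^k$. Its $k$ extension classes are linearly independent, for otherwise the positive bundle $E$ would have $\OO_X$ as a quotient. When $F$ is deformed to a bundle of the form (\ref{split}), the spaces $\Ext^1(F,\OO_X)$ form a vector bundle and the classes can be deformed along with $F$. Therefore the stable locus of $Z$ dominates $G_L(r,d,k)$.
\end{proof}

\subsection{Reduction to the greatest common divisor}

\begin{prop}\label{gcd}
If $G(\alpha;r,d,k)\ne\emptyset$ and $m=\gcd(r,d,k)$, then $G(\alpha;r,d,k)\sim M(m,d,k)$.
\end{prop}

\begin{proof}
For every $s\ge1$ the space $G_L(s+k,d,k)$ is non-empty by Theorem \ref{ln}. Applying Propositions \ref{sections} and \ref{extensions} to it, we get
$$M(\gcd(s+k,d),d,k)\sim M(\gcd(s,d),d,k).$$
By induction, $G(\alpha;r,d,k)\sim M(\gcd(r+jk,d),d,k)$ for all $j\ge0$.

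Let $j$ be the product of the primes which divide $d/m$ but not $r/m$. A prime dividing both $d/m$ and $r/m$ divides neither $j$ nor $k/m$. So every prime factor of $d/m$ divides exactly one of $r/m$ and $jk/m$. It follows that $\gcd(r+jk,d)=m$.
\end{proof}

We shall use the no-name lemma \cite[Section 3]{CS3}: if a linear algebraic group $\Gamma$ acts generically freely on $Z$ and $R$ is a representation of $\Gamma$, then $(Z\times R)/\Gamma$ is birational over $Z/\Gamma$ to $Z/\Gamma\times\PP^{\dim R}$.

\begin{thm}\label{bir}
If $G(\alpha;r,d,k)\ne\emptyset$ and $m=\gcd(r,d,k)$, then
$$G(\alpha;r,d,k)\sim Y_m\times\PP^{n},\qquad n=k(d-k)-m(m-1).$$
For every $N\in\Pic^d(X)$, the space $G(\alpha;r,N,k)$ is birational to $Y_m^0\times\PP^n$, where $Y^0_m=(X^m_0\times\mathfrak n_m)/\Mon_m$ and $X_0^m\subset X^m$ is defined by $\sum x_i=o$.
\end{thm}

\begin{proof}
Write $k=am$ and $d-k=bm$, with $a,b\ge1$. The graphs of linear maps $\C^m\otimes\C^a\to\C^m\otimes\C^b$ form a $\Mon_m$-invariant open subset of $\Gr(k,\C^m\otimes\C^{a+b})$. This subset is the space $\End(\C^m)^{ab}$, with the action by simultaneous conjugation. By Proposition \ref{gcd},
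$$G(\alpha;r,d,k)\sim\big(X^m\times\End(\C^m)^{ab}\big)/\Mon_m.$$
As a representation of $\Gamma=\Mon_m/\Gm$ we have $\End(\C^m)^{ab}=\mathfrak n_m\oplus R$, with $\dim R=abm^2-m(m-1)=n$. A point of $X^m\times\mathfrak n_m$ has trivial stabilizer in $\Gamma$ as soon as the $x_i$ are distinct and the off-diagonal entries are non-zero. The first assertion now follows from the no-name lemma.

A birational map over $X$ restricts to a birational map between general fibres. Translating all the $x_i$ by one point, we see that the general fibre of $Y_m$ over $X$ is birational to $Y^0_m$. The second assertion follows, because the spaces $G(\alpha;r,N,k)$ are all isomorphic.
\end{proof}

\section{Rationality}\label{secrat}

\subsection{The torus fibration}

Let $P$ be the free abelian group on the entries $a_{ij}$, $i\ne j$, of a matrix in $\mathfrak n_m$, and let $I\subset\Z^m$ be the lattice of vectors with sum zero. The map $a_{ij}\mapsto e_i-e_j$ defines an exact sequence of $S_m$-lattices
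\begin{equation}\label{lattice}
0\to\Lambda\to P\to I\to0.
\end{equation}
Here $\Lambda$ consists of the Laurent monomials in the $a_{ij}$ which are invariant under diagonal matrices. Hence $\C(Y_m)=\C(X^m)(\Lambda)^{S_m}$. This is the function field of the torus $T$ over $K=\C(S^mX)$ with character lattice $\Lambda$, split by $\C(X^m)$.

The symmetric product $S^mX$ is the projectivization of a vector bundle of rank $m$ on $X$, and $X_0^m/S_m=\PP^{m-1}$. The action of $S_m$ on $X^m_0$ is faithful. So $\C(Y_m^0)$ is likewise the function field of a torus $T^0$ over $K^0=\C(\PP^{m-1})$ with character lattice $\Lambda$.

\begin{thm}\label{rat}
If $\gcd(r,d,k)\le3$ and $G(\alpha;r,d,k)\neq\emptyset$, then $G(\alpha;r,d,k)\sim X\times\PP^{k(d-k)}$ and every $G(\alpha;r,N,k)$ is rational.
\end{thm}

\begin{proof}
By Theorem \ref{bir} it is enough to prove that $T$ is rational over $K$; the same proof applies to $T^0$. For $m=1$ the torus is trivial. For $m=2$ the lattice $\Lambda$ is generated by the invariant monomial $a_{12}a_{21}$, so $T=\Gm$.

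For $m=3$ the lattice $\Lambda$ has rank four and is generated by
$$w_1=a_{23}a_{32},\quad w_2=a_{13}a_{31},\quad w_3=a_{12}a_{21},\quad z_+=a_{12}a_{23}a_{31},\quad z_-=a_{21}a_{32}a_{13},$$
with the single relation $z_+z_-=w_1w_2w_3$. The group $S_3$ permutes $z_+,z_-$ and permutes the $w_i$. Let $K_2$ and $K_3$ be the corresponding quadratic and cubic extensions of $K$, and let $R_i$ be the Weil restriction of $\Gm$ from $K_i$ to $K$. Then
$$T=\{(z,w)\in R_2\times R_3:\ N_{K_2/K}(z)=N_{K_3/K}(w)\}.$$
The homomorphism $T\to R_2/\Gm\times R_3/\Gm$ is surjective, and its kernel $\{(\lambda,\nu):\lambda^2=\nu^3\}$ is isomorphic to $\Gm$. The target is open in $\PP^1_K\times\PP^2_K$. By Hilbert's Theorem 90, $T$ is rational.
\end{proof}

A variety is \emph{retract rational} if it has a dense open subset which is a retract of an open subset of an affine space. This is a stable birational invariant. We need two results on a torus over a field $F$ of characteristic zero, with splitting group $H$ and character lattice $L$. Recall that a flasque resolution of $L$ is an embedding in a permutation lattice whose cokernel has $\hat H^{-1}=0$ for every subgroup of $H$.
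\begin{itemize}
\item[(a)] The torus is retract rational if and only if the cokernel of a flasque resolution is a direct summand of a permutation lattice \cite{Sa}. This condition can be checked on the Sylow subgroups of $H$, and it always holds for a cyclic group by a theorem of Endo and Miyata (see \cite[Section 1]{CS1}).
\item[(b)] The unramified Brauer group of the torus over $F$, modulo $\Br F$, is the group $H^2_\omega(H,L)$ of classes in $H^2(H,L)$ which vanish on all cyclic subgroups \cite[Proposition 9.5]{CS2}. In particular, $H^2_\omega$ is zero for permutation lattices.
\end{itemize}

\begin{thm}\label{uni}
Every non-empty $G(\alpha;r,N,k)$ is unirational and has trivial unramified Brauer group. It is retract rational if $\gcd(r,d,k)$ is prime.
\end{thm}

\begin{proof}
By Theorem \ref{bir} we may replace the moduli space by $Y^0_m$. A torus is unirational over its field of definition and $K^0$ is purely transcendental, so $Y_m^0$ is unirational.

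Let $\xi\in H^2_\omega(S_m,\Lambda)$. Its image in $H^2(S_m,P)$ is zero by (b), so by (\ref{lattice}) it comes from $H^1(S_m,I)$. Let $C$ be the subgroup generated by an $m$-cycle. The sequence $0\to I\to\Z^m\to\Z\to0$ shows that restriction is an isomorphism $H^1(S_m,I)\simeq H^1(C,I)=\Z/m\Z$. The map $H^1(C,I)\to H^2(C,\Lambda)$ is injective because $H^1(C,P)=0$. Hence $\xi=0$.

By (b), a Brauer class on a smooth projective model of $Y_m^0$ therefore comes from some $\beta\in\Br K^0$. The unit of $T^0$ gives a rational map from $\PP^{m-1}$ to this model, defined outside codimension two. Pulling back along it shows that $\beta$ is unramified on $\PP^{m-1}$, and so $\beta=0$.

Finally, let $m$ be prime. A Sylow $m$-subgroup of $S_m$ is cyclic. Any other Sylow subgroup fixes an index $i$, and so permutes the basis $\{e_j-e_i\}_{j\ne i}$ of $I$. For such a subgroup (\ref{lattice}) is a flasque resolution with permutation cokernel. By (a), $T^0$ is retract rational over $K^0$. Spreading a retraction out over an open subset of $\mathbb A^{m-1}$, we find that $Y^0_m$ is retract rational.
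\end{proof}

\subsection{Pairs of matrices}

Let $Q_m$ be the quotient by $PGL_m$ of the variety of pairs $(A,B)$ of $m\times m$ matrices without a common non-trivial invariant subspace. It classifies Azumaya algebras of degree $m$ together with two generators.

\begin{prop}\label{retract}
Let $N=\OO_X(3m\,o)$. There is an injective morphism $\iota\colon Q_m\to G_0(m,N,m)$ and a morphism $\rho\colon\Omega\to Q_m$, defined on an open subset $\Omega\subset G_0(m,N,m)$ which meets $\iota(Q_m)$, such that $\rho\circ\iota$ is the identity on $\iota^{-1}(\Omega)$.
\end{prop}

\begin{proof}
Let $s_0,s_1,s_2$ be a basis of sections of $\OO_X(3o)$. To an irreducible pair $(A,B)$ we attach
$$E=\C^m\otimes\OO_X(3o),\qquad V=\{w\otimes s_0+Aw\otimes s_1+Bw\otimes s_2:\ w\in\C^m\}.$$
The subbundles of $E$ of slope $3$ are the $W\otimes\OO_X(3o)$ with $W\subset\C^m$. The elements of $V$ which are sections of such a subbundle correspond to the $w\in W$ with $Aw,Bw\in W$. If $0\neq W\ne\C^m$ they form a proper subspace of $W$. By Proposition \ref{ends}, $(E,V)\in G_0(m,N,m)$. Two pairs give isomorphic systems exactly when they are conjugate, so we get an injective morphism $\iota$. It is birational onto its image, whose generic point we call $\eta$.

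Stable systems have only scalar automorphisms. Hence the algebras $\End(V)$ descend to an Azumaya algebra $\mathcal A$ of degree $m$ on $G_0(m,N,m)$. The algebra $\iota^*\mathcal A$ is the tautological one on $Q_m$. Lift its two generators from the fibre of $\mathcal A$ at $\eta$ to the stalk. By Nakayama's lemma the lifts generate $\mathcal A$ on a neighbourhood $\Omega$ of $\eta$, and they define the required morphism $\rho$.
\end{proof}

\begin{thm}\label{matrix}
If a non-empty space $G(\alpha;r,N,k)$ with $\gcd(r,d,k)=m$ is retract rational, then $Q_m$ is retract rational.
\end{thm}

\begin{proof}
By Theorem \ref{bir}, the smooth variety of Proposition \ref{retract} is stably birational to the given one, so it is retract rational too. Banecki \cite{Ba} has proved that every point of a smooth retract rational variety over an infinite field has a neighbourhood which is a retract of an open subset of an affine space. We apply this at a point of $\Omega\cap\iota(Q_m)$ and compose with $\iota$ and $\rho$.
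\end{proof}

\section{Hodge numbers of the moduli spaces}\label{sechodge}

Let $\epsilon$ be the Hodge-Deligne polynomial, normalized so that $\epsilon(Z)=\sum h^{i,j}(Z)u^iv^j$ when $Z$ is smooth and projective. We put $q=uv$ and $\binom dk_q=\epsilon(\Gr(k,d))$. The invariant $\epsilon$ extends, with values in $\mathbb Q(u,v)$, to stacks of finite type with affine stabilizers. It is additive over stratifications. It is unchanged by morphisms which are bijective on isomorphism classes and on automorphism groups (see \cite{Br2,Jo}).

\subsection{Extensions}

We work with formal series $\sum a_\tau x^\tau$ with coefficients in $\mathbb Q(u,v)$. The index $\tau$ is either $0$ or a triple $(r,d,k)$ with $r,d\ge1$ and $0\le k\le d$. The product is
$$x^{\tau_1}*x^{\tau_2}=q^{\langle\tau_1,\tau_2\rangle}x^{\tau_1+\tau_2},\qquad\langle\tau_1,\tau_2\rangle=r_1d_2-r_2d_1+k_2(d_1-k_1).$$
It is associative, and every series with constant term $1$ is invertible.

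We call a coherent system positive if its bundle is positive. The positive systems of a given type form a stack of finite type. For a substack $\mathcal S$ of positive systems whose parts $\mathcal S_\tau$ of each type are constructible, we write $[\mathcal S]=\sum\epsilon(\mathcal S_\tau)x^\tau$.

\begin{lemma}\label{hall}
Let $\mathcal S_1$ and $\mathcal S_2$ be two such stacks. The stack of short exact sequences with subobject in $\mathcal S_1$ and quotient in $\mathcal S_2$ has generating series $[\mathcal S_1]*[\mathcal S_2]$.
\end{lemma}

\begin{proof}
Let $S_i=(E_i,V_i)$ be in $\mathcal S_i$, of type $\tau_i$. Since $H^1(E_1)=0$, the long exact sequence of \cite[Corollaire 1.6]{He} becomes
$$0\to\Hom(S_2,S_1)\to\Hom(E_2,E_1)\to\Hom(V_2,H^0(E_1)/V_1)\to\Ext^1(S_2,S_1)\to\Ext^1(E_2,E_1)\to0.$$
By Riemann-Roch, $\dim\Ext^1(S_2,S_1)-\dim\Hom(S_2,S_1)=\langle\tau_1,\tau_2\rangle$. Over a stratum of $\mathcal S_1\times\mathcal S_2$ on which both dimensions are constant, the stack of exact sequences is the vector bundle stack with fibres $[\Ext^1(S_2,S_1)/\Hom(S_2,S_1)]$. Passing to it multiplies $\epsilon$ by $q^{\langle\tau_1,\tau_2\rangle}$ (compare \cite[Proposition 6.2]{Br2}).
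\end{proof}

Define $c_h\in\mathbb Q(u,v)$ by $c_0=1$ and
\begin{equation}\label{ch}
(q^h-1)\,c_h=(1+u)(1+v)\sum_{j=1}^h\frac{q^j-1}{q-1}\,c_{h-j}.
\end{equation}
For $0<t\le\infty$ put $b^t_{0,0}=1$ and, for $r,d\ge1$,
$$b^t_{r,d}=\sum q^{\sum_{i<j}(r_id_j-r_jd_i)}\prod_i c_{\gcd(r_i,d_i)}.$$
The sum is over all decompositions $(r,d)=\sum_{i=1}^n(r_i,d_i)$ into pairs of positive integers with $t>d_1/r_1>\dots>d_n/r_n$. We set $b^t_{r,d}=0$ if exactly one of $r,d$ is zero.

\begin{lemma}\label{bundles}
The stack of bundles of rank $r$ and degree $d$ whose Harder-Narasimhan slopes lie in $(0,t)$ has invariant $b^t_{r,d}$.
\end{lemma}

\begin{proof}
Let $c_h'$ be the invariant of the stack of torsion sheaves of length $h$. The stack of such sheaves together with a section has invariant $q^hc_h'$. The image of the section is $\OO_D$ for a unique effective divisor $D$, and $\Hom$ and $\Ext^1$ between two torsion sheaves have equal dimension. Stratifying by the degree of $D$ gives
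$$q^hc_h'=\sum_{j=0}^h\epsilon(S^jX)\,c'_{h-j}.$$
For $j\geq 1$ the variety $S^jX$ is a $\PP^{j-1}$-bundle over $X$. So this recursion is (\ref{ch}), and $c'_h=c_h$. By Proposition \ref{atiyah}, the semistable bundles of rank $r$ and degree $d$ contribute $c_{\gcd(r,d)}$. We conclude by applying Lemma \ref{hall}, with $k=0$, to Harder-Narasimhan filtrations.
\end{proof}

\subsection{The Hodge polynomial}

Every chamber contains irrational numbers, so we may assume that $\alpha$ is irrational. Consider the two explicit series
$$A=\sum_{r,d,k}b^\infty_{r,d}\binom dk_q\,x^{(r,d,k)},\qquad B_\alpha=\sum_{r,d,k}b^\alpha_{r,d}\binom dk_q\,x^{(r+k,d,k)}.$$
Let $\mathcal P$ be the stack of coherent systems, including zero, all of whose $\alpha$-Harder-Narasimhan slopes are greater than $\alpha$. These systems are positive by Lemma \ref{tri}.

\begin{prop}\label{factor}
One has $A=[\mathcal P]*B_\alpha$.
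\end{prop}

\begin{proof}
The positive systems of type $(r,d,k)$ form a Grassmannian bundle over the stack of positive bundles. By Lemma \ref{bundles}, their generating series is $A$.

Let $\mathcal B$ be the stack of positive systems, including zero, all of whose $\alpha$-Harder-Narasimhan slopes are at most $\alpha$. Truncating the Harder-Narasimhan filtration, we see that each positive system has a unique subsystem in $\mathcal P$ with quotient in $\mathcal B$. Conversely, every such extension is a positive system. By Lemma \ref{hall}, $A=[\mathcal P]*[\mathcal B]$.

It remains to compute $[\mathcal B]$. By Lemma \ref{tri}, the $\alpha$-Harder-Narasimhan slopes of $(E,V)$ are at most $\alpha$ if and only if evaluation gives an exact sequence of bundles
$$0\to V\otimes\OO_X\to E\to F\to0$$
in which all Harder-Narasimhan slopes of $F$ are less than $\alpha$. We claim that $E$ is then positive if and only if $F$ is positive and the connecting map $V^*\to\Ext^1(F,\OO_X)$ is injective.

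If $E$ is positive, then so is its quotient $F$, and the connecting map is injective because $\Hom(E,\OO_X)=0$. Suppose conversely that $F$ is positive and $E$ is not. There is a non-zero map from $E$ to a stable bundle $E'$ of degree at most $0$. Since $\Hom(F,E')=0$, it is non-zero on $V\otimes\OO_X$. Thus $E'\simeq\OO_X$, and we get a non-zero element of $V^*$ in the kernel of the connecting map. This proves the claim.

As $\Hom(F,\OO_X)=0$ for positive $F$, it follows that $\mathcal B_{(r+k,d,k)}$ is the stack of pairs formed by a bundle $F$ of rank $r$ and degree $d$ with slopes in $(0,\alpha)$ and a $k$-plane in the $d$-dimensional space $\Ext^1(F,\OO_X)$. By Lemma \ref{bundles}, $[\mathcal B]=B_\alpha$.
\end{proof}

\begin{thm}\label{hodge}
Let $\tau=(r,d,k)$ with $0<k<d$ and $\gcd(r,d,k)=1$. Let $\alpha>0$ be irrational with $(r-k)\alpha<d$. Denote by $P_\sigma$ the term of type $\sigma$ in the series $A*B_\alpha^{-1}$. Then $G=G(\alpha;r,d,k)$ is smooth and projective, and
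$$\Big(\sum_{i,j}h^{i,j}(G)\,u^iv^j\Big)\,x^\tau=(q-1)\sum(-1)^{n-1}P_{\tau_1}*\dots*P_{\tau_n}.$$
The sum is over the finitely many ordered decompositions $\tau=\tau_1+\dots+\tau_n$ into non-zero types such that $\mu_\alpha(\tau_1+\dots+\tau_i)>\mu_\alpha(\tau)$ for $0<i<n$.
\end{thm}

\begin{proof}
Let $\mathcal G_\sigma$ be the stack of $\alpha$-semistable systems of type $\sigma$. Put $D_\sigma=\epsilon(\mathcal G_\sigma)x^\sigma$ if $\mu_\alpha(\sigma)>\alpha$, and $D_\sigma=0$ otherwise. By Proposition \ref{factor}, $P_\sigma=\epsilon(\mathcal P_\sigma)x^\sigma$. The Harder-Narasimhan factors of the objects of $\mathcal P$ are positive. So Lemma \ref{hall} gives, for every $\sigma\neq0$,
$$P_\sigma=\sum D_{\sigma_1}*\dots*D_{\sigma_n},$$
where $\sigma=\sigma_1+\dots+\sigma_n$ and $\mu_\alpha(\sigma_1)>\dots>\mu_\alpha(\sigma_n)$. Reineke's inversion of this recursion \cite[Theorem 5.1]{Re} is a formal identity, and it says that $D_\tau$ is the alternating sum in the statement.

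Since $\alpha$ is irrational, two types have the same $\alpha$-slope only if they are proportional. As $\tau$ is primitive, every semistable system of type $\tau$ is stable. Therefore $G$ is projective, and it is smooth by Theorem \ref{ln}. The stack $\mathcal G_\tau$ is a $\Gm$-gerbe over $G$. The scalars act with weights $r$, $d$ and $k$ on the lines $\det E_o$, $\det H^0(E)$ and $\det V$. A suitable product of powers of these lines has weight one, so the gerbe is trivial. Hence $\epsilon(G)=(q-1)\,\epsilon(\mathcal G_\tau)$.
\end{proof}

\begin{ex}
Let $\tau=(2,5,2)$ and $\alpha>4$. Then $c_1=(1+u)(1+v)/(q-1)$ and $b^\infty_{2,5}=c_1+(q^{-1}+q^{-3})c_1^2$. The formula reads
$$\frac{\epsilon(G)}{q-1}=b^\infty_{2,5}\binom52_q-c_1^2\sum_{i=2}^4q^{5-2i}\binom i2_q-c_1^2\sum_{i=3}^4q^{4-i}\binom i1_q\binom{5-i}1_q,$$
which simplifies to
$$\epsilon(G_L(2,5,2))=(1+u)(1+v)\binom52_q+(1+u)^2(1+v)^2(q+q^2+q^3+q^4).$$
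This is the Hodge polynomial of the blow-up of a $\Gr(2,5)$-bundle over $X$ along a copy of $X\times X$.
\end{ex}

\end{document}
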